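\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbf G}
\newcommand{\D}{\mathbf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fv}{\mathfrak v}
\newcommand{\dd}{\mathtt d}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The spectrum of generalized Laguerre semigroups]{The spectrum of generalized Laguerre semigroups with two-sided jumps}
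\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A positive self-similar Markov process, observed in self-similar variables, is a process of Ornstein--Uhlenbeck type, whose semigroup is called a generalized Laguerre semigroup. We determine the spectrum of these non-self-adjoint semigroups in the $L^2$-space of the invariant law. The underlying L\'evy process may jump in both directions, and its L\'evy measure need not be regular. The spectrum of the generator consists of a half-plane, which may be empty, and of the eigenvalues $-z-n$, where $n$ is a non-negative integer and $z$ is a complex zero of the L\'evy exponent. The only exception is the increasing compound Poisson process with drift, for which this description holds on and to the right of the boundary of the half-plane, and can fail beyond. In all cases we obtain the Jordan structure of the eigenvalues and the exact exponential rate of convergence to equilibrium. For processes without positive jumps, we show that the semigroup is compact at every positive time if and only if the L\'evy process has a Gaussian part or an infinite L\'evy measure.
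\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a reversible Markov semigroup determines its speed of convergence to equilibrium, and can be studied by variational methods. For generators that are both non-local and non-self-adjoint there is no comparable theory. Self-similar Markov processes have served as a test case for building one, by intertwining their semigroups with self-adjoint ones. In this direction, Patie and Sarkar \cite{PSa} show that a large class of self-similar semigroups, with jumps in both directions, is weakly similar to the Bessel semigroup. They deduce that the spectrum contains that of the Bessel semigroup, and observe that weak similarity does not give the opposite inclusion.

This paper concerns the stationary form of these semigroups, in which the spectrum describes how fast the process approaches its self-similar profile. Let $X$ be a positive self-similar Markov process of index $1$. By Lamperti's theorem \cite{Lam} it corresponds to a L\'evy process $Z$, with exponent
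\[
\Psi(z)=\log\E[e^{zZ_1}]=\sigma^2z^2+\mathtt bz+\int_\R\big(e^{zu}-1-zu\one_{\{|u|\le1\}}\big)\Pi(du).
\]
The process $Y_t=e^{-t}X_{e^t-1}$ is Markov. We write $K=(K_t)_{t\ge0}$ for its semigroup and $\nu$ for its invariant law. Its generator acts on test functions by
\begin{equation}\label{eq:G}
\G f(x)=\sigma^2xf''(x)+(\mathtt b+\sigma^2-x)f'(x)+\frac1x\int_\R\big(f(xe^u)-f(x)-uxf'(x)\one_{\{|u|\le1\}}\big)\Pi(du).
\end{equation}
When $\Pi=0$ this is the Laguerre operator.

The closest earlier work is the memoir of Patie and Savov \cite{PS21}, which named these semigroups and studied them in $L^2(\nu)$ when $Z$ has no positive jumps. They find the eigenvalues $0,-1,-2,\dots$, with polynomial eigenfunctions, and prove eigenfunction expansions. The expansions are obtained on all of $L^2(\nu)$ for certain subclasses of unbounded variation and, when $\sigma=0$, only after a threshold time. Positive jumps are explicitly left to future work there. Further convergence estimates for subclasses appear in \cite{MP,PV}. When $Z$ is an increasing compound Poisson process, the adjoint of $K$ solves the self-similar fragmentation equation, for which a spectral gap is proved in \cite{CCM} under bounds on the kernel; see also \cite{Fon} for polynomial kernels. Analogous questions for Ornstein--Uhlenbeck operators with additive L\'evy noise are studied in \cite{Sar}.

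Our main result is the formula
\[
\sigma(\G)=\{-z-n;\ \Psi(z)=0,\ 0\le\Re z<\kappa,\ n=0,1,2,\dots\}\ \cup\ \{\lambda;\ \Re\lambda\le-\kappa\},
\]
valid in $L^2(\nu)$ with one exception described in Theorem \ref{thm:spec}. Unless $Z$ is a compound Poisson process with positive drift, $\kappa\in[0,\infty]$ is half the tail index of $\nu$. Thus positive jumps create spectrum which the Laguerre operator does not have: complex zeros of $\Psi$ give non-real eigenvalues, and heavy tails give a half-plane. Such zeros are known to govern the fluctuations of fragmentation trees \cite{JN}. We also prove that the spectrum gives the exact rate of convergence to equilibrium.

That $-z-n$ is an eigenvalue is suggested by the identity $\G x^z=\Psi(z)x^{z-1}-zx^z$. The difficulty is to show that there is no other spectrum, and we proceed in three steps. First, we write the Wiener--Hopf factorization as an identity on the whole domain of the generator $A$ of $X$ in $L^2(dx)$. This is the mechanism behind the weak similarity relations of \cite{PSa}, and we prove it without their restrictions. It yields a recursion which continues $(\lambda-\G)^{-1}f$ meromorphically when $f$ belongs to the domain of a high power of $A$. The zeros of $\Psi$ play here the role of the indicial roots in Kondrat'ev's theory \cite{Kon}. Second, we show that the law of $X_t$ is continuous in $t$ for the total variation norm, apart from the paths that have not yet jumped. This holds even when that law is singular. The proof moves one jump time, a classical device \cite{CP}. Together with estimates on the density of $\nu$, it splits $K_T$ into a part that maps into the domain of $A^k$ and a part of small norm. Third, the splitting transfers the continuation to all of $L^2(\nu)$, in the manner of the factorization method of \cite{GMM}.

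Section \ref{sec:main} states the results and Section \ref{sec:prelim} collects the auxiliary ones. Sections \ref{sec:right} and \ref{sec:left} treat the two sides of the line $\Re\lambda=-\kappa$. Section \ref{sec:ex} gives examples.

\subsection{Notations and preliminaries}

\subsubsection{Spaces and operators}
We write $L^p=L^p((0,\infty),dx)$. A norm without subscript is that of $L^2(\nu)$ or of the operators on it. Domains $\D(A^k)$ carry the graph norm, and indicator functions are identified with multiplication operators. A Mellin multiplier on $L^2$ has \emph{symbol} $m$ if it sends $x^z$ to $m(z)x^z$ for $\Re z=-\frac12$. The letters $c,C$ denote positive constants that may change from line to line. For a measure $\mu$ on $\R$ we put $\overline\mu(u)=\mu((u,\infty))$.

\subsubsection{Wiener--Hopf factorization and Bernstein-gamma functions}
We refer to \cite[Chapter VI]{Ber} for the following facts. For $q\ge0$,
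\[
q-\Psi(z)=\phi^q_+(-z)\phi^q_-(z),\qquad z\in\mathrm i\R,
\]
where the Bernstein functions $\phi^q_\pm$ are the exponents of the ladder height processes. They are continuous in $q$, and non-decreasing in $q$ on $[0,\infty)$. At an independent exponential time of rate $q>0$, the supremum of $Z$ and the distance of $Z$ to its supremum are independent, with Laplace transforms $\phi_\pm^q(0)/\phi^q_\pm$. The potential measure $U^q_\pm$ has Laplace transform $1/\phi^q_\pm$ and satisfies
\begin{equation}\label{eq:U}
U^q_\pm([y,y+1])\le U^q_\pm([0,1])\le e/\phi^0_\pm(1).
\end{equation}
We omit $q$ when $q=0$. We write $\dd_+$ and $\mu_+$ for the drift and the L\'evy measure of $\phi_+$. Vigon's formula \cite{Vig} reads
\begin{equation}\label{eq:Vigon}
\overline\mu_+(u)=\int_{[0,\infty)}\overline\Pi(u+v)\,U_-(dv),\qquad u>0.
\end{equation}

The Bernstein-gamma function $W_\phi$ of \cite{PS18} satisfies $W_\phi(z+1)=\phi(z)W_\phi(z)$ and $W_\phi(1)=1$. By \cite{BY01,PS18} there are positive random variables $R_-$ and $I_+$ with
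\[
\E[R_-^z]=W_{\phi_-}(1+z),\qquad \E[I_+^z]=\frac{\Gamma(1+z)}{W_{\phi_+}(1+z)},\qquad\Re z>-1.
\]

\subsubsection{The Lamperti mapping}
Put $I_s=\int_0^se^{Z_r}dr$. Under $\PP_x$ the process $X$ is defined by $X_{xI_s}=xe^{Z_s}$. Lebesgue measure is excessive for its semigroup $P$, see \cite[Lemma 2]{BY02} and \cite[Section 3.3]{PSa}. Hence $P$ is a strongly continuous contraction semigroup on $L^1$ and on $L^2$. We denote by $A$ its generator on $L^2$. By scaling,
\begin{equation}\label{eq:KP}
K_tf(x)=P_{1-e^{-t}}f(e^{-t}x),\qquad A\big(g(r\,\cdot)\big)=r\,(Ag)(r\,\cdot).
\end{equation}

\subsection{Standing assumptions}
Throughout, $Z$ is not killed and not deterministic, and
\[
\phi_+(0)=0,\qquad 0<\phi_+'(0+)<\infty .
\]
For non-lattice $Z$ not drifting to $-\infty$, this is exactly the condition under which $X$ can be started from $0$ \cite{CKPR}. It covers all the processes of \cite{PS21}, and we allow lattice processes as well. We normalize the factors so that $\phi_+'(0+)=1$.

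Let $O$ have the law $\dd_+\delta_0(du)+\overline\mu_+(u)du$ on $[0,\infty)$, and take $O,R_-,I_+$ independent. We define $\nu$ as the law of
\[
V=e^{O}R_-/I_+ .
\]
This is the entrance law of \cite{BY02,PS18}. We shall check that it is invariant for $K$ and has a density, also written $\nu$. From now on $\G$ is the generator of $K$ on $L^2(\nu)$. We put
\begin{align*}
\theta&=\sup\Big\{b\ge0;\ \int_1^\infty e^{bu}\Pi(du)<\infty\Big\},\\
\beta&=\sup\big\{b\ge0;\ \text{for some }C,\ \ \overline\nu(rx)\le Cr^{-b}\,\overline\nu(x)\text{ for all }r,x\ge1\big\}.
\end{align*}
Proposition \ref{prop:beta} shows that $\beta\le\theta$, with equality when the tail of $\Pi$ is regular.

We say that $Z$ has \emph{finite activity} if $\sigma=0$ and $|\Pi|:=\Pi(\R)<\infty$. Then $Z$ is a compound Poisson process plus a drift $\dd t$. We call $Z$ \emph{exceptional} if moreover $\dd>0$. In that case $\dd_+>0$, the measure $\mu_+$ is finite and $\phi_-$ is bounded, and we set
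\[
N=\frac{|\Pi|}{\dd},\qquad
\fa=\begin{cases}N&\text{if all jumps have the same sign,}\\ \min(N,1)&\text{otherwise,}\end{cases}\qquad
\kappa_0=N-\frac\fa2 .
\]
If $Z$ is not exceptional we set $\kappa_0=\infty$. Finally,
\[
\kappa=\min(\beta/2,\kappa_0).
\]
We say that (AC) holds if the measures $\int_0^\infty e^{-qs}\PP(Z_s\in dy)\,ds$, $q>0$, are absolutely continuous. This is not a standing assumption. It holds when $\dd_+>0$, since $U_+^q$ then has a density, and when $Z$ has finite activity with $\dd\ne0$.

\section{Main results}\label{sec:main}

\subsection{The spectrum}
Let
\[
\cZ=\{z;\ 0\le\Re z<\kappa,\ \Psi(z)=0\},\qquad
\cR=\{-z-n;\ z\in\cZ,\ n=0,1,\dots,\ \Re z+n<\kappa\}.
\]
By \eqref{eq:Vigon}, $\phi_+$ is holomorphic on $\Re z>-\theta$. Its zeros in $\Re z>-\kappa$ are the points of $-\cZ$. Indeed, $\phi_\pm$ do not vanish on $\Re z>0$, and a non-zero imaginary zero of $\Psi$ means that $Z$, hence its ladder height, lives on the corresponding lattice. For $\lambda\in\cR$ we put
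\[
\fm(\lambda)=\sum_{j\ge0}(\text{order of vanishing of }\phi_+\text{ at }\lambda+j).
\]

\begin{thm}\label{thm:spec}
\begin{enumerate}[(1)]
\item We have $\sigma(\G)\cap\{\Re\lambda>-\kappa\}=\cR$. Each $\lambda=-\gamma\in\cR$ is an isolated eigenvalue of algebraic multiplicity $\fm(\lambda)$ and geometric multiplicity one. If $n$ is the largest integer such that $\gamma-n\in\cZ$, the eigenfunction is
\[
\sum_{j=0}^n\frac{(-1)^j}{j!}\Psi(\gamma)\Psi(\gamma-1)\cdots\Psi(\gamma-j+1)\,x^{\gamma-j}.
\]
\item If $Z$ is not an exceptional subordinator, then for all $t>0$
\[
\sigma(\G)=\cR\cup\{\Re\lambda\le-\kappa\},\qquad \sigma(K_t)=\overline{e^{t\sigma(\G)}} .
\]
\item If $Z$ is an exceptional subordinator, the first identity in (2) holds within $\{\Re\lambda\ge-\kappa\}$, and the second holds outside the open disc of radius $e^{-\kappa t}$.
\end{enumerate}
\end{thm}

The proof occupies Sections \ref{sec:right} and \ref{sec:left}.

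\begin{rem}
In case (3) we do not determine the spectrum to the left of the line $\Re\lambda=-\kappa$. It need not fill the half-plane, see Section \ref{ex:group}.
\end{rem}

\subsection{Convergence to equilibrium and spectral expansions}
We also write $\nu$ for the projection $f\mapsto\int f\,d\nu$, and we denote by $\mathsf P_\lambda$ the Riesz projection of $\G$ at $\lambda\in\cR$.

\begin{thm}\label{thm:rate}
\begin{enumerate}[(1)]
\item For every $Z$,
\[
-\lim_{t\to\infty}\frac1t\log\|K_t-\nu\|=\mathfrak g:=\min\Big(1,\ \kappa,\ \inf_{z\in\cZ\setminus\{0\}}\Re z\Big).
\]
\item Let $0<a<\kappa$. Suppose that the line $\Re\lambda=-a$ is at a positive distance from $\cR$ and has finitely many points of $\cR$ to its right. Then
\[
\Big\|K_t-\sum_{\lambda\in\cR,\ \Re\lambda>-a}e^{\lambda t}\sum_{l<\fm(\lambda)}\frac{t^l}{l!}(\G-\lambda)^l\mathsf P_\lambda\Big\|\le Ce^{-at},\qquad t\ge0 .
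\]
\item Under (AC), the essential spectral radius of $K_t$ is $e^{-\kappa t}$ for $t>0$, and $\cR\cap\{\Re\lambda\ge-a\}$ is finite for each $a<\kappa$.
\end{enumerate}
\end{thm}

For the class of \cite{PS21} we obtain the following dichotomy.

\begin{cor}\label{cor:neg}
Suppose that $Z$ has no positive jumps.
\begin{enumerate}[(1)]
\item If $\sigma>0$ or $|\Pi|=\infty$, then $K_t$ is compact for every $t>0$, the spectrum of $\G$ consists of the simple eigenvalues $0,-1,-2,\dots$, and $\|K_t-\nu\|\le Ce^{-t}$.
\item Otherwise $\sigma(\G)=\{0,-1,-2,\dots\}\cup\{\Re\lambda\le-N/2\}$, no $K_t$ is compact, and $\mathfrak g=\min(1,N/2)$.
\end{enumerate}
\end{cor}

Both statements are proved at the end of Section \ref{sec:left}.

\subsection{The index $\beta$ in terms of the L\'evy measure}

\begin{prop}\label{prop:beta}
Let $\beta_\Pi$ be the supremum of the $b\ge0$ such that, for some $C$, we have $\overline\Pi(u+s)\le Ce^{-bs}\overline\Pi(u)$ for all $u\ge1$, $s\ge0$. Then $\beta_\Pi\le\beta\le\theta$. In particular, $\beta=\infty$ if the positive jumps are bounded or absent, and $\beta=\theta$ if $x\mapsto\overline\Pi(\log x)$ is regularly or rapidly varying at infinity.
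\end{prop}

The proof is given in Section \ref{sec:beta}.

\section{Preliminaries and auxiliary results}\label{sec:prelim}

Put $H=\log(R_-/I_+)$, so that $\log V=O+H$. Let $\fw$ be the law of $\log V$, and let $\fv(dy)=e^{-y}\fw(dy)$. We have $\E[e^{zO}]=\phi_+(-z)/(-z)$. The recurrence for $W_{\phi_\pm}$ therefore gives, for $-1<\Re z<0$,
\begin{equation}\label{eq:Mellin}
\E[V^z]=\frac{\Gamma(-z)W_{\phi_-}(1+z)}{W_{\phi_+}(-z)}=\frac{\phi_+(-z)}{-z}\,\E[e^{zH}]=\frac{\E[e^{(1+z)H}]}{\phi_-(1+z)} .
\end{equation}
The last expression and \eqref{eq:U} show that
\begin{equation}\label{eq:v}
\fv(B)=\int\PP(H-u\in B)\,U_-(du),\qquad \sup_y\fv([y,y+1])<\infty .
\end{equation}

\subsection{Proof of Proposition \ref{prop:beta}}\label{sec:beta}
If $0<b<\beta$, then $\E[V^b]<\infty$ and so $\E[e^{bO}]<\infty$. By \eqref{eq:Vigon}, $\overline\mu_+(u)\ge U_-([0,1])\overline\Pi(u+1)$. Hence $b\le\theta$.

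Let now $0<b<\beta_\Pi$. By \eqref{eq:Vigon} and integration, $\PP(O>u+s)\le C_0e^{-bs}\PP(O>u)$ for all $u,s\ge0$. By \eqref{eq:v}, $\PP(H>y)\le C\overline\fv(y-1)\le Ce^{-y}\overline\fw(y-1)$. Thus, for fixed $s$ and all large $y$,
\[
\overline\fw(y+s)\le C_0e^{-bs}\overline\fw(y)+\PP(H>y)\le2C_0e^{-bs}\overline\fw(y-1).
\]
Iteration gives $\beta\ge(bs-\log(2C_0))/(s+1)$, and we let $s\to\infty$. In the particular cases listed, $\beta_\Pi=\theta$. \qed

\subsection{The Wiener--Hopf identity on $\D(A)$ and an intertwining relation}
For $\lambda=0$ or $\Re\lambda>-\theta$, we define
\begin{align*}
\cU g(x)&=\int_{[0,\infty)} e^{-u}g(xe^{-u})\,U_-(du),\\
\cQ_\lambda g(x)&=\dd_+g(x)+\int_0^\infty\mu_+(du)\int_0^ue^{-\lambda(u-v)}g(xe^v)\,dv .
\end{align*}
These operators are bounded on $L^2$, with symbols $1/\phi_-(1+z)$ and $(\phi_+(\lambda)-\phi_+(-z))/(\lambda+z)$. The map $\lambda\mapsto\cQ_\lambda$ is holomorphic, and it is bounded on $\Re\lambda\ge-a$ for each $a<\theta$. Note that $\cQ_0g(x)=\E[g(xe^O)]$.

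\begin{lem}\label{lem:WH}
For $g\in\D(A)$, the function $\cQ_0g$ belongs to the Sobolev space $H^1(0,\infty)$, and $(\cQ_0g)'=\cU Ag$.
\end{lem}

\begin{proof}
By linearity and density we may take $g=(1-A)^{-1}f$, with $f\ge0$ continuous and compactly supported in $(0,\infty)$. Put
\[
g_q(x)=\E\int_0^\infty e^{-qs-xI_s}\,xe^{Z_s}f(xe^{Z_s})\,ds .
\]
By the Lamperti time change, $g_q\uparrow g$ as $q\downarrow0$, and $g\in L^1\cap L^2$. The Feynman--Kac formula gives $g_q(x)=\E\int_0^\infty e^{-qs}xe^{Z_s}(f-g_q)(xe^{Z_s})\,ds$. Let $\cU^q$ be defined like $\cU$, with $U_-^q$ in place of $U_-$. By the Wiener--Hopf factorization,
\[
g_q(x)=\int k_q(xe^u)\,U_+^q(du),\qquad k_q=x\,\cU^q(f-g_q)\in L^1(dx/x).
\]
Let $\chi\in C_c^\infty(0,\infty)$ and $\chi_q=\phi_+^q(x\frac{d}{dx})\chi$. Then $\chi_q$ is bounded and $\int\chi_q(xe^{-u})U_+^q(du)=\chi(x)$. Fubini's theorem yields
\[
\int g_q\chi_q\,\frac{dx}x=\int\chi\;\cU^q(f-g_q)\,dx .
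\]
On the line $\Re z=\frac12$ the functions $\phi_+^q$ and $1/\phi_-^q$ converge pointwise as $q\downarrow0$, with bounds $C(1+|z|)$ and $1/\phi_-(\frac12)$. By Plancherel's theorem, $\chi_q/x\to\chi_0/x$ in $L^2$ and $\cU^q\to\cU$ strongly. Since $\chi_0(x)=\E[xe^{-O}\chi'(xe^{-O})]$ and $f-g=-Ag$, the limit is $\int(\cQ_0g)\chi'\,dx=-\int\chi\,\cU Ag\,dx$.
\end{proof}

Put $\Lambda g(s)=\E[g(sV)]$. The next statement intertwines $P$ with a pure drift. It is a relation of the type found in \cite{PSa}, here for every $Z$ under consideration.

\begin{prop}\label{prop:inter}
For bounded Borel $g$ and $s,t>0$, we have $\Lambda P_tg(s)=\Lambda g(s+t)$ and
\begin{equation}\label{eq:inter}
\Lambda K_tg(s)=\Lambda g\big(1+e^{-t}(s-1)\big).
\end{equation}
In particular $\nu$ is invariant for $K$.
\end{prop}

\begin{proof}
We have $\Lambda g(s)=\E[\cQ_0g(se^H)]$ and $\E[e^{\pm H/2}]<\infty$. So $\Lambda$ is bounded on $L^2$, and for $g\in\D(A)$ Lemma \ref{lem:WH} and \eqref{eq:v} give
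\[
(\Lambda g)'(s)=\E[e^H\cU Ag(se^H)]=\Lambda Ag(s).
\]
Since $d/ds$ on $H^1(0,\infty)$ generates the left translations, $\Lambda P_tg=\Lambda g(\cdot+t)$ in $L^2$. If $g$ is continuous with compact support, both sides are left-continuous, because $P_tg(x)=\E_1[g(xX_{t/x})]$. They thus agree everywhere, and the identity extends to bounded Borel $g$. Then \eqref{eq:inter} follows from \eqref{eq:KP}, and $s=1$ gives the invariance.
\end{proof}

By invariance and the Cauchy--Schwarz inequality, any kernel $0\le K'\le K_t$ satisfies
\begin{equation}\label{eq:Schur}
\|K'\|^2\le\sup_xK'\one(x).
\end{equation}

\begin{lem}\label{lem:Dynkin}
Let $\G_1$ be the generator of $K$ on $L^1(\nu)$. Its domain contains $C_c^\infty(0,\infty)$, on which it is given by \eqref{eq:G}. It also contains $x^z$ for $0<\Re z<\beta$, and $\G_1x^z=\Psi(z)x^{z-1}-zx^z$.
\end{lem}

\begin{proof}
For $f\in C_c^\infty(0,\infty)$, let $h$ be the right side of \eqref{eq:G}. Then $h\in L^1(\nu)$ by the bound in \eqref{eq:v}. By It\^o's formula and the time change, $f(Y_t)-\int_0^th(Y_s)ds$ is a local martingale. Under $\PP_\nu$ it is dominated on bounded time intervals by an integrable variable, so it is a martingale. This proves the first claim. We apply it to $x^z\chi(\frac1k\log x)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$, and let $k\to\infty$. The functions $h$ converge pointwise and, as $\Re z<\theta$, they are bounded by $C(x^{\Re z-1}+x^{\Re z})\in L^1(\nu)$. We conclude because $\G_1$ is closed.
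\end{proof}

\subsection{The invariant density}
We write $w(y)=e^y\nu(e^y)$ for the density of $\fw$, whose existence is part of Lemmas \ref{lem:smooth} and \ref{lem:exc}.

\begin{lem}\label{lem:smooth}
If $Z$ is not exceptional, $H$ has a smooth density $\varrho$ with $|\varrho^{(j)}(y)|\le C_je^{-|y|/2}$ for all $j\ge0$. Moreover $\nu$ has a bounded density, $w$ is smooth, and each $w^{(j)}$ is bounded, integrable and in $L^2(e^{-y}dy)$.
\end{lem}

\begin{proof}
By \cite[Theorem 2.3(1)]{PS18}, unless $Z$ is a compound Poisson process with positive drift, $\Gamma(-z)W_{\phi_-}(1+z)/W_{\phi_+}(-z)$ decays faster than any power on the line $\Re z=-\frac12$. On this line $|\phi_+(-z)|\ge\phi_+(\frac12)$ and $|\phi_-(1+z)|\le C(1+|z|)$. So by \eqref{eq:Mellin}, $\E[e^{zH}]$ has the same decay on both lines $\Re z=\pm\frac12$, and Fourier inversion gives the bounds on $\varrho$. The other claims follow from \eqref{eq:v}, from $w(y)=\E[\varrho(y-O)]$ and from Plancherel's theorem.
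\end{proof}

Let $\fw_+$ be the law of $O-\log I_+$. Formula \eqref{eq:Mellin} with $\phi_-=1$ shows that $-\log I_+$ has the law $e^{-y}\fw_+(dy)$. Convolving with the law of $O$, we get
\begin{equation}\label{eq:F}
(1-\dd_+e^{-y})\fw_+(dy)=F(y)\,dy,\qquad F(y)=\int_{(-\infty,y)}\overline\mu_+(y-v)e^{-v}\fw_+(dv).
\end{equation}

\begin{lem}\label{lem:pos}
Let $x_*$ be the infimum of the support of $\nu$. Then $x_*=0$ unless $Z$ is a subordinator with positive drift. If $Z$ has positive jumps, $\nu$ dominates a positive multiple of Lebesgue measure on each compact subset of $(x_*,\infty)$.
\end{lem}

\begin{proof}
If $Z$ is not a subordinator, $U_-$ has unbounded support and $x_*=0$ by \eqref{eq:v}. If $\dd_+=0$, the moments of $I_+$ show that it is unbounded, and again $x_*=0$.

Suppose that $Z$ has positive jumps, so that $\overline\mu_+(2\delta)>0$ for some $\delta>0$. If $v$ is in the support of $\fw_+$, then $F>0$ on $(v,v+2\delta)$, and this interval is in the support too. So the support is a half-line, and $F>0$ on its interior. By Fatou's lemma $F$ is lower semicontinuous, and so is $y\mapsto\E[F(y-\log R_-)]$. The latter function is positive for $y>\log x_*$, and it is the density of a measure dominated by $\fw$.
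\end{proof}

\begin{lem}\label{lem:exc}
Let $Z$ be exceptional. Then $\nu$ has a density, which is continuous off $\dd$ and bounded by $C/|x-\dd|$. Moreover:
\begin{enumerate}[(i)]
\item $\nu(x)\ge c|x-\dd|^{\fa-1}$ near $\dd$, on each side of $\dd$ that $\nu$ charges;
\item $\int|x-\dd|^{-s}\nu(dx)<\infty$ for $0\le s<\fa$;
\item if $\fa<N$, then $\nu$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:Dynkin} and invariance, $j=(\dd-e^y)\fv$ satisfies $j'=\Pi*\fv-|\Pi|\fv$ in the sense of distributions. By \eqref{eq:v}, $j$ is a function whose variation and $L^1$-norm on unit intervals are uniformly bounded. So $j$ is bounded. Its one-sided limits at $\log\dd$ vanish, because $\fv$ is locally finite. Hence $j'$ has no atom at $\log\dd$. Neither has $\Pi*\fv$, since $\fv$ has a density elsewhere. Therefore $\fv$ has no atom, $j$ is absolutely continuous, and the first assertion follows.

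Put $Jh(x)=\int h(xe^{-u})\Pi(du)$ and $\Phi(x)=x^N|x-\dd|^{1-N}\nu(x)$. The equation for $j$ becomes
\begin{equation}\label{eq:Phi}
\Phi'(x)=\operatorname{sgn}(\dd-x)\,x^{N-1}|x-\dd|^{-N}J\nu(x),\qquad x\ne\dd .
\end{equation}
Thus $\Phi$ increases towards $\dd$, which gives (i) when $\fa=N$. If $\fa=1<N$, the jumps have both signs and (i) follows from Lemma \ref{lem:pos}.

Let $J_\eta$ be the part of $J$ coming from $|u|\le\eta$. Let $B=(\dd-\delta,\dd+\delta)$, with $\delta<\dd/2$ so small that the sets $e^{-u}B$, $|u|>\eta$, stay away from $\dd$. On $B$ we have $J\nu=J_\eta(\one_B\nu)+h$ with $h$ bounded. Integrating \eqref{eq:Phi} from the endpoints of $B$ gives
\[
\nu=\nu_0+\mathcal Th+\mathcal TJ_\eta(\one_B\nu)\quad\text{on }B,
\]
where $0\le\nu_0(x)\le C|x-\dd|^{N-1}$ and $\mathcal T$ is a linear operator with
\[
|\mathcal Tf(\dd+r)|\le C_0\int_1^\infty v^{-N}|(\one_Bf)(\dd+vr)|\,dv .
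\]
Here $C_0$ does not depend on $\delta$. By Minkowski's inequality, $\mathcal T$ is bounded on $L^p(B)$, uniformly in $\delta$, whenever $1\le p\le\infty$ and $1/p>1-N$. For such $p$ we also have $\nu_0\in L^p(B)$. If $\eta$ is small, $\mathcal TJ_\eta$ is a strict contraction on both $L^1(B)$ and $L^p(B)$, and the Neumann series shows that $\nu\in L^p(B)$. This gives (iii) and, by H\"older's inequality, (ii) when the jumps have both signs.

If all jumps have the same sign, $X_t-X_0-\dd t$ has that sign. By invariance, $\nu$ lives on the corresponding side of $\dd$. On that side $h=0$, and jumps increase the distance to $\dd$. The same argument then applies in $L^1(|x-\dd|^{-s}dx)$ on that half of $B$, for $0\le s<N$.
\end{proof}

\begin{lem}\label{lem:tail}
There is $y_1$ such that, for $b=0$ and for each $0<b<\beta$,
\begin{equation}\label{eq:wdecay}
w(y+s)\le C_be^{-bs}w(y),\qquad y\ge y_1,\ s\ge0 .
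\end{equation}
If $Z$ has no positive jumps, then also $w(y+s)\le e^{-y}w(y)/U_-([0,s])$ for $y\ge y_1$, $s>0$.
\end{lem}

\begin{proof}
The case $b=0$ implies the others. Indeed, choose $L$ with $\overline\fw(y+L)\le\frac12\overline\fw(y)$ for all $y\ge0$. Then for $s\ge1$,
\[
w(y+s)\le C\overline\fw(y+s-1)\le Ce^{-bs}\overline\fw(y)\le Ce^{-bs}\int_y^{y+L}w\le Ce^{-bs}w(y).
\]

\emph{No positive jumps.} Here $\phi_+(z)=z$ and $V=R_-=e^H$, and we use self-decomposability as in \cite{PS21}. The L\'evy density of $\phi_-(\cdot+1)$ is non-increasing, so $z\phi_-(z+1)$ is the exponent of a L\'evy process $\widetilde Z$ with positive mean and no positive jumps. By \cite[Theorem 2.4(1)]{PS18}, the moment of order $-z$ of $\int_0^\infty e^{-\widetilde Z_s}ds$ is $\phi_-(1)W_{\phi_-(\cdot+1)}(z)=\E[V^z]$. So this integral has the law of $1/V$. Splitting it at first passage times shows that it is self-decomposable, hence unimodal \cite{Yam}. Its mode is positive since $\E[V]<\infty$. Thus $e^yw(y)$, and with it $w$, is eventually non-increasing. By \eqref{eq:v}, $e^{-y}w(y)=\int w(y+u)U_-(du)\ge w(y+s)U_-([0,s])$.

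\emph{Positive jumps.} Fix $y_0\ge\log4$ with $0<F(y_0)<\infty$. By \eqref{eq:F}, $\fw_+$ has on $[y_0,\infty)$ a density $w_+$ with $F\le w_+\le2F$. For $y'\ge y\ge y_0$, the monotonicity of $\overline\mu_+$ gives
\[
F(y')\le F(y)+\frac12\int_y^{y'}\overline\mu_+(y'-v)F(v)\,dv .
\]
The integral operator on the right has norm at most $\frac12$ on $L^1(y,\infty)$ and on $L^\infty(y,\infty)$, and $F$ is integrable. By iteration, $F(y')\le2F(y)$ for almost all $y'\geq y$, and then for all. So $w_+(y')\le4w_+(y)$. With $\delta$ as in the proof of Lemma \ref{lem:pos}, it follows from \eqref{eq:F} that $w_+(y)\ge ce^{-y}w_+(y-\delta)$. Hence $w_+(y)\ge e^{-Cy^2}$ for large $y$.

Since $\E[R_-^n]\le\phi_-(1)^nn!$, we have $\PP(\log R_->y-y_0)\le\epsilon(y):=C\exp(-ce^y)$. Write $w=w_1+w_2$, where
\[
w_1(y)=\E[w_+(y-\log R_-);\ \log R_-\le y-y_0].
\]
Then $w_2\ge0$ almost everywhere and $\int_y^\infty w_2\le\epsilon(y)$. For large $y$ and $y'\ge y$ we have $w_1(y)\ge e^{-Cy^2}$ and
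\[
w_1(y')\le4w_1(y)+C\epsilon(y)\le5w_1(y).
\]
If $Z$ is exceptional, $R_-$ is bounded, so $w_2=0$ near infinity and we are done. Otherwise $w$ is Lipschitz by Lemma \ref{lem:smooth}. With $h=\epsilon(y)^{1/2}$ we then get
\[
w(y')\le\frac1h\int_{y'}^{y'+h}w+Ch\le5w_1(y)+Ch\le6w_1(y)\le 6w(y)
\]
for almost every large $y$, and for every large $y$ by continuity.
\end{proof}

\subsection{Regularity of the transition kernels}
Let $\tau$ be the first jump time of $Z$ if $Z$ has finite activity, and let $\tau=0$ otherwise. Put
\[
P_t^0f(x)=\E_x[f(X_t);\ t<xI_\tau],\qquad P^1_t=P_t-P^0_t .
\]
These kernels scale like $P_t$. Through \eqref{eq:KP} they give a decomposition $K_t=K^0_t+K^1_t$. In this subsection, distances between measures are in total variation.

\begin{lem}\label{lem:TV}
The map $t\mapsto P_t^1(1,\cdot)$ is continuous on $(0,\infty)$. Under (AC) these measures are absolutely continuous, and $(t,x)\mapsto P^1_t(x,\cdot)$ is continuous on $(0,\infty)^2$.
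\end{lem}

\begin{proof}
Fix $s>0$. We claim that, on $\{\tau<s\}$, the conditional law of $I_s$ given $Z_s$ is absolutely continuous.

If $\sigma>0$, write $Z_r=\xi\sin(\pi r/s)+Z'_r$ on $[0,s]$, with $\xi$ a non-degenerate Gaussian variable independent of $Z'$. Given $Z'$, the value $Z_s$ is fixed and $I_s$ has a positive derivative in $\xi$.

If $\sigma=0$, then on $\{\tau<s\}$ there is almost surely a jump of modulus larger than $\delta$ in $(0,s)$, for some $\delta>0$. Given the number and sizes of such jumps, their times are independent and uniform. Condition on everything except the time $v$ of one of them, of size $u$, and let $Z'$ be the path without it. Then $Z_s$ is fixed, and $I_s=\int_0^ve^{Z'_r}dr+e^u\int_v^se^{Z'_r}dr$ is a bi-Lipschitz function of $v$. This proves the claim.

The stopping time $\varsigma=s(\lfloor\tau/s\rfloor+1)$ takes countably many values and exceeds $\tau$. By the claim, the law of $(Z_\varsigma,I_\varsigma)$ has the form $p(y,r)\,\pi(dy)\,dr$, where $\pi$ is a probability measure and $p(y,r)=0$ for $r<0$. By the strong Markov property, $P_t^1(1,\cdot)$ is within distance $\PP(I_\tau\le t<I_\varsigma)$ of
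\[
\int\pi(dy)\int_0^\infty P_r(e^y,\cdot)\,p(y,t-r)\,dr .
\]
This measure is continuous in $t$, by the continuity of translations in $L^1$. As $s\to0$ the error tends to $0$ locally uniformly in $t>0$, because $I_\varsigma\to I_\tau$ and $I_\tau$ has no atom in $(0,\infty)$. This proves the first assertion.

Under (AC), if $B$ is Lebesgue null, then $\int_0^\infty P_t(1,B)dt=\E\int_0^\infty e^{Z_s}\one_B(e^{Z_s})ds=0$. By continuity, $P_t^1(1,B)=0$ for every $t$. Joint continuity follows by scaling, since dilations act continuously on $L^1$.
\end{proof}

\begin{lem}\label{lem:unif}
Let $t,L>0$.
\begin{enumerate}[(i)]
\item $\sup_{x\le L}\PP_x(\sup_{s\le t}X_s>L')\to0$ as $L'\to\infty$.
\item $\sup_{x>0}P_t(x,(0,\delta))\to0$ as $\delta\to0$.
\item If (AC) fails, then $\sup_{x>0}\sup_{|f|\le\one_{(0,L]}}|P_{t+h}f(x)-P_tf(x)|\to0$ as $h\downarrow0$.
\item If (AC) holds, the restrictions to $(0,L]$ of the measures $P^1_t(x,\cdot)$, $x>0$, form a totally bounded set.
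\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathsf T_\eta=\inf\{s;\ X_s>\eta\}$ and $x=e^{-b}\le1$. The Wiener--Hopf factorization and \eqref{eq:U} give
\[
\E_x[\mathsf T_1]=\lim_{q\downarrow0}\int_0^\infty e^{-qs}\E\Big[e^{Z_s-b};\ \sup_{r\le s}Z_r\le b\Big]ds=\lim_{q\downarrow0}\frac1{\phi_-^q(1)}\int_{[0,b]}e^{u-b}U_+^q(du)\le C .
\]
The overshoot of $Z$ is that of its ladder height, so
\[
\PP_x(X_{\mathsf T_1}>e^u)=\int_{[0,b]}\overline\mu_+(b-v+u)\,U_+(dv)\le C\sum_{k\ge0}\overline\mu_+(k+u).
\]
Hence $(\mathsf T_1,X_{\mathsf T_1})$ is tight, uniformly in $x\le1$. Statement (i) follows by scaling and the strong Markov property.

Let $\epsilon>0$. By scaling, there are $0<\eta<\eta'$ such that $\PP(\eta'I_\tau>t/2)\le\epsilon$ and $\PP_x(\mathsf T_\eta\le t/2,\ X_{\mathsf T_\eta}\le\eta')\ge1-\epsilon$ for all $x\le\eta$. Thus, for $x\le\eta$, there is a sub-probability $m_x$ on $[t/2,t]\times[\eta,\eta']$ such that $P_{t+h}(x,\cdot)$ is within $\epsilon$ of $\int P_{s+h}(x',\cdot)\,m_x(ds,dx')$ for every $h\ge0$. Moreover $P_t^1(x,\cdot)$ is within $3\epsilon$ of $\int P^1_s(x',\cdot)\,m_x(ds,dx')$. On the other hand, $P_s(x,(0,L])\le\epsilon$ for $s\le t+1$ and large $x$, by scaling.

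It therefore suffices to prove (ii)--(iv) uniformly for $(t,x)$ in a compact subset of $(0,\infty)^2$. For (iv) this uses that convex hulls of totally bounded sets are totally bounded. On such a set, (ii) holds by scaling, because paths stay away from $0$ on bounded time intervals. Statements (iii) and (iv) follow from Lemma \ref{lem:TV} and scaling. For (iii), note that when (AC) fails, either $P^0=0$ or $P_t^0(1,\cdot)=e^{-|\Pi|t}\delta_1$.
\end{proof}

\subsection{Estimates in $L^2(\nu)$}
For $\eta>0$, consider the event $\Omega_{t,\eta}=\{|\log(Y_t/Y_0)+t|\le\eta\}$. For every $t_1$,
\begin{equation}\label{eq:far}
\lim_{L\to\infty}\ \sup_{t\le t_1}\ \sup_{x>0}\ \PP_x\big(\Omega_{t,\eta}^c,\ \max(Y_0,Y_t)\ge L\big)=0 .
\end{equation}
This follows from scaling for large $x$, and from Lemma \ref{lem:unif}(i) for bounded $x$.

\begin{lem}\label{lem:norms}
Let $t>0$.
\begin{enumerate}[(i)]
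\item If $w(y+s)\le Mw(y)$ for $|s-t|\le\eta$ and all large $y$, then $\limsup_{L\to\infty}\|K_t\one_{(L,\infty)}\|^2\le e^\eta M$.
\item Under (AC), $K_t^1\one_{(0,L]}$ is compact. If $Z$ is exceptional, $K^1_t$ is compact.
\item Under (AC), for $0<a<\kappa$ we have $\|K_t^0\|\le C_ae^{-at}$, with $C_a$ independent of $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq:Schur} and \eqref{eq:far}, we may replace $K_t\one_{(L,\infty)}$ by its part $K'$ coming from $\Omega_{t,\eta}$. On this event, if $Y_t>L$ with $L$ large, then $\nu(Y_0)\le e^{\eta-t}M\nu(Y_t)$. The norm of $K_t$ on $L^1$ is at most $e^t$. Hence
\[
\|K'f\|^2\le\int K'(|f|^2)\,\nu\,dx\le e^{\eta-t}M\int K_t(|f|^2\nu)\,dx\le e^\eta M\|f\|^2 .
\]

(ii) Let $K'=K_t^1\one_{(0,L]}$. By Lemma \ref{lem:unif}(iv), there is a finite Borel partition of $(0,\infty)$ on each piece of which $x\mapsto K'(x,\cdot)$ varies by at most $\epsilon$. Let $\mathsf E$ be the conditional expectation under $\nu$ given this partition. Then $(1-\mathsf E)K'$ has norm at most $\epsilon$ on $L^\infty(\nu)$ and at most $2$ on $L^1(\nu)$. By interpolation, $K'$ is a norm limit of operators of finite rank on $L^2(\nu)$. If $Z$ is exceptional, $K_t^1\one(x)\to0$ as $x\to\infty$. So $\|K^1_t\one_{(L,\infty)}\|\to0$, by \eqref{eq:Schur} and Lemma \ref{lem:unif}(i).

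(iii) We may assume that $Z$ has finite activity, and then $\dd\ne0$. We have $K_t^0f(x)=p_t(x)f(x_t)$, where
\[
x_t=\dd+(x-\dd)e^{-t},\qquad p_t(x)=\one_{\{x_t>0\}}\exp\Big(-|\Pi|\int_0^t\frac{ds}{x_s}\Big).
\]
A change of variable shows that $\|K_t^0\|^2$ is the $\nu$-essential supremum of
\[
c_t(x)=e^tp_t(x)^2\nu(x)/\nu(x_t),
\]
read as $0$ when $p_t(x)=0$. This quantity is multiplicative along the flow. By invariance $e^tp_t(x)\nu(x)\le\nu(x_t)$, so $c_t\le p_t\le1$.

On a stretch of trajectory inside $[L,\infty)$, with $L$ large, the ratio $x/x_t$ is comparable to $e^t$. Then \eqref{eq:wdecay} gives $c_t\le Ce^{-2at}$. If $\dd>0$, we have
\begin{equation}\label{eq:p}
p_t(x)=e^{-Nt}(x/x_t)^N .
\end{equation}
On a stretch inside a small neighbourhood of $\dd$, it follows that $c_t\le Ce^{-2\kappa_0t}$. Indeed, for $\fa=N$ we use $c_t\le p_t$, and for $\fa=1<N$ the density $\nu$ is bounded above and below there, by Lemma \ref{lem:exc}. A trajectory in $(0,\infty)$ consists of at most one stretch of each kind and a remainder of bounded duration. This proves (iii).
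\end{proof}

\section{Proof of Theorem \ref{thm:spec}: the half-plane $\Re\lambda>-\kappa$}\label{sec:right}

In this section $\kappa>0$, and we fix $0<a<\kappa$.

\subsection{A splitting of the semigroup}
The space $\D(A)$ embeds continuously in $L^2(\nu)$. This is clear if $\nu$ is bounded. If $Z$ is exceptional, $\overline\mu_+$ is bounded, so $\cQ_0g-\dd_+g$ is locally bounded by $C\|g\|_{L^2}$. By Lemma \ref{lem:WH}, $|g|\le C\|g\|_{\D(A)}$ near $\dd$, which suffices by Lemma \ref{lem:exc}.

Let $\rho_\epsilon$ be a smooth probability density with support in $(0,\epsilon)$, and put $\mathsf M_\epsilon=\int\rho_\epsilon(h)P_h\,dh$. This operator is bounded from $L^2$ to every $\D(A^k)$. If $f$ is continuous with compact support, $\mathsf M_\epsilon f\to f$ boundedly and pointwise. So $\D(A^k)$ is dense in $L^2(\nu)$.

\begin{prop}\label{prop:split}
For each $k\ge1$ there are $T>0$ and a decomposition $K_T=S+\mathcal E$, where $S:L^2(\nu)\to\D(A^k)$ is bounded and $\|\mathcal E\|\le\frac12e^{-aT}$. Under (AC), $S$ can be taken of finite rank.
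\end{prop}

\begin{proof}
Take $a<a'<\kappa$. By \eqref{eq:wdecay} and Lemma \ref{lem:norms}(i) with $\eta=1$, we have $\limsup_L\|K_T\one_{(L,\infty)}\|\le Ce^{-a'T}$ for $T\ge1$. Choose $T$, and then $L$, so that $\|K_T\one_{(L,\infty)}\|\le\frac16e^{-aT}$ and, under (AC), $\|K^0_T\|\le\frac16e^{-aT}$.

Under (AC), write $K_T=K_T^0+K_T^1\one_{(L,\infty)}+K_T^1\one_{(0,L]}$. The last term is compact, and we approximate it by an operator of finite rank with range in $\D(A^k)$.

If (AC) fails, then $\dd_+=0$. So $Z$ has positive jumps and is not exceptional, and $x_*=0$. By \eqref{eq:Schur} and Lemma \ref{lem:unif}(ii), there is $\delta>0$ with $\|K_T\one_{(0,\delta)}\|\le\frac16e^{-aT}$. By Lemmas \ref{lem:smooth} and \ref{lem:pos}, $\nu$ is bounded, and it is bounded below on $[\delta,L]$. Hence
\[
Sf(x)=\big(\mathsf M_\epsilon P_{1-e^{-T}}\one_{[\delta,L]}f\big)(e^{-T}x)
\]
defines a bounded operator from $L^2(\nu)$ to $\D(A^k)$. For the same reason, the norm of $K_T\one_{[\delta,L]}-S$ on $L^1(\nu)$ is bounded uniformly in $\epsilon$. Its norm on $L^\infty(\nu)$ tends to $0$ with $\epsilon$, by Lemma \ref{lem:unif}(iii). We conclude by interpolation.
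\end{proof}

\subsection{The resolvent of the dilation group}
For $\delta>0$, put $\Delta_\delta=\{\lambda;\ \Re\lambda>-a,\ \operatorname{dist}(\lambda,\cR)\ge\delta\}$. We take $\delta<\kappa-a$, so that $\Delta_\delta+1\subset\Delta_\delta$.

\begin{lem}\label{lem:zeros}
The function $1/\phi_+$ is bounded on $\Delta_\delta$.
\end{lem}

\begin{proof}
Suppose that $\phi_+(\lambda_k)\to0$ with $\lambda_k\in\Delta_\delta$. The derivative $\phi_+'$ is bounded on $\Re\lambda\ge-a-\delta$. So a subsequence of $\phi_+(\lambda_k+\zeta)$ converges locally uniformly on $\Re\zeta>-\delta$. The limit vanishes at $0$. It is not identically zero, since $|\phi_+(\lambda)|\ge\phi_+(1)$ for $\Re\lambda\ge1$. By Hurwitz's theorem $\operatorname{dist}(\lambda_k,\cR)\to0$ along the subsequence, a contradiction.
\end{proof}

For $g\in L^2$ and $\Re\lambda>\frac12$, put $c_g(\lambda)=\int_0^1r^{\lambda-1}g(r)dr$ and
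\begin{equation}\label{eq:T}
T_\lambda g(x)=\int_0^1r^{\lambda-1}g(rx)\,dr=x^{-\lambda}\Big(c_g(\lambda)+\int_1^xr^{\lambda-1}g(r)\,dr\Big).
\end{equation}
The operator $T_\lambda$ is bounded on $L^2$, with symbol $1/(\lambda+z)$. Fix an integer $n>a+1$.

\begin{lem}\label{lem:T}
Let $g\in\D(A^n)$. The functions $c_g$ and $\lambda\mapsto T_\lambda g\in L^2(\nu)$ extend meromorphically to $\Re\lambda>-a$. Their poles lie in $\cR$ and have order at most $\fm(\lambda)$, and
\[
\|T_\lambda g\|\le C_\delta\|g\|_{\D(A^n)},\qquad\lambda\in\Delta_\delta,\ \Re\lambda\le n+1 .
\]
If $g\in\D(A^{n+1})$ and $c_g$ is regular at $\lambda_0$, then $T_\lambda g$ is regular at $\lambda_0$ and $c_{Ag}$ is regular at $\lambda_0+1$.
\end{lem}

\begin{proof}
Let $g\in\D(A)$ and $\Re\lambda>\frac12$. We multiply the identity of Lemma \ref{lem:WH} by $x$, apply $T_\lambda$ and integrate by parts. This gives $(1-\lambda T_\lambda)\cQ_0g=x\,\cU T_{\lambda+1}Ag$. The operator on the left has symbol $-\phi_+(-z)/(\lambda+z)$, which is also that of $\cQ_\lambda-\phi_+(\lambda)T_\lambda$. We obtain the recursion
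\begin{equation}\label{eq:rec}
\phi_+(\lambda)\,T_\lambda g=\cQ_\lambda g-x\,\cU\,T_{\lambda+1}Ag .
\end{equation}
The values of $\cU h$ on $(0,2)$ depend only on those of $h$ there, so $x\,\cU$ acts boundedly on $L^2(0,2)$. Using \eqref{eq:rec} $n$ times, we continue $T_\lambda g$ to $\Re\lambda>-a$ as an $L^2(0,2)$-valued function. It has the stated poles and, by Lemma \ref{lem:zeros}, the stated bound in $L^2(0,2)$.

Solving \eqref{eq:T} for $c_g(\lambda)$ and averaging over $x\in(1,2)$ gives the same conclusions for $c_g$. Formula \eqref{eq:T} then defines $T_\lambda g(x)$ for all $x>0$. By the Cauchy--Schwarz inequality, for $\lambda$ as in the statement and each $x_0>0$, it gives $|T_\lambda g(x)|\le C(1+x)^a\|g\|_{\D(A^n)}$ on $[x_0,\infty)$. Since $\nu$ is bounded near $0$ and $2a<\beta$, the conclusions hold in $L^2(\nu)$.

If $c_g$ is regular at $\lambda_0$, so is $T_\lambda g$, by \eqref{eq:T}. Suppose that $c_{Ag}$ has a pole at $\lambda_0+1$, so that $\Re\lambda_0\le-1$. The leading Laurent coefficient of $x\,\cU T_{\lambda+1}Ag$ is then a non-zero multiple of $x\,\cU x^{-\lambda_0-1}=x^{-\lambda_0}/\phi_-(-\lambda_0)$. This contradicts \eqref{eq:rec}.
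\end{proof}

\subsection{The resolvent of $\G$}
Write $R(\lambda)=(\lambda-\G)^{-1}$.

\begin{prop}\label{prop:res}
The spectrum of $\G$ in $\Re\lambda>-a$ is contained in $\cR$, and $R$ is bounded on each $\Delta_\delta$. The Riesz projection at a point $\lambda_0$ of $\cR$ in this half-plane has rank at most $\fm(\lambda_0)$.
\end{prop}

\begin{proof}
Let $f\in\D(A^{2n})$ and $g=P_1f$. By Taylor's formula, for $0<r<1$,
\[
P_{1-r}f=\sum_{j<n}\frac{(-r)^j}{j!}A^jg+e_r,\qquad\|e_r\|_{\D(A)}\le Cr^n\|f\|_{\D(A^{2n})} .
\]
By \eqref{eq:KP}, for $\Re\lambda>1$,
\begin{equation}\label{eq:Taylor}
R(\lambda)f=\int_0^1r^{\lambda-1}(P_{1-r}f)(r\,\cdot)\,dr=\sum_{j<n}\frac{(-1)^j}{j!}T_{\lambda+j}A^jg+\int_0^1r^{\lambda-1}e_r(r\,\cdot)\,dr .
\end{equation}
The dilation by $r\le1$ has norm at most $r^{-1/2}$ on $\D(A)$. So the last integral is holomorphic and bounded on $\Re\lambda>-a$. By Lemma \ref{lem:T}, $R(\lambda)$ extends to $\{\Re\lambda>-a\}\setminus\cR$ as an operator from $\D(A^{2n})$ to $L^2(\nu)$, and the extension is bounded on $\Delta_\delta$.

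Now use Proposition \ref{prop:split} with $k=2n$. From $R(\lambda)=\int_0^Te^{-\lambda t}K_t\,dt+e^{-\lambda T}R(\lambda)K_T$ we get
\[
R(\lambda)=\Big(\int_0^Te^{-\lambda t}K_t\,dt+e^{-\lambda T}R(\lambda)S\Big)\big(1-e^{-\lambda T}\mathcal E\big)^{-1}.
\]
The right side is a holomorphic family of bounded operators on $L^2(\nu)$, defined on the connected set $\{\Re\lambda>-a\}\setminus\cR$ and bounded on $\Delta_\delta$. A resolvent is unbounded near the spectrum, so this set lies in the resolvent set.

Finally, $c_{P_1f}$ is regular at $\lambda_0$ for all $f$ in a subspace of $\D(A^{2n})$ of codimension at most $\fm(\lambda_0)$. For these $f$, every term in \eqref{eq:Taylor} is regular at $\lambda_0$, by the last assertion of Lemma \ref{lem:T} and induction on $j$. So the Riesz projection vanishes on this subspace. As $\D(A^{2n})$ is dense, its rank is at most $\fm(\lambda_0)$.
\end{proof}

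\subsection{Proof of Theorem \ref{thm:spec}(1)}
Since $a<\kappa$ is arbitrary, it remains to build a Jordan chain of length $\fm=\fm(-\gamma)$ at each $-\gamma\in\cR$. Let now $n$ be as in the theorem, and put $\zeta=\gamma-n\in\cZ$. For $z$ near $\gamma$, set
\[
b_j(z)=\frac{(-1)^j}{j!}\Psi(z)\cdots\Psi(z-j+1),\qquad f_z(x)=\sum_{j=0}^nb_j(z)x^{z-j} .
\]
If $\Re\zeta>0$, Lemma \ref{lem:Dynkin} gives a telescoping sum,
\[
(\G_1+z)f_z=b_n(z)\Psi(z-n)x^{z-n-1},
\]
which vanishes to order $\fm$ at $z=\gamma$.

If $\Re\zeta=0$, then $e^{\zeta Z_t}=1$ almost surely, so $\G_1x^\zeta=-\zeta x^\zeta$. Also $\phi_+'(-\zeta)=\phi_+'(0)=1$, so $b_n$ vanishes to order $\fm-1$ at $\gamma$. In this case we replace the last term of $f_z$ by $b_n(z)x^\zeta$. Then
\[
(\G_1+z)f_z=b_n(z)\big((z-\zeta)x^\zeta-nx^{z-n}\big),
\]
which vanishes to order at least $\fm$ at $z=\gamma$.

In both cases $z\mapsto f_z$ is holomorphic with values in $\D(\G_1)$. Its Taylor coefficients $h_l$ at $\gamma$ satisfy $(\G_1+\gamma)h_0=0$ and $(\G_1+\gamma)h_l=-h_{l-1}$ for $1\le l<\fm$. They belong to $L^2(\nu)$, as $\Re\gamma<\beta/2$, and hence to $\D(\G)$. The function $h_0$ is the one in the theorem. It is non-zero because $\nu$ has a density. \qed

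\section{Proof of Theorem \ref{thm:spec}: the half-plane $\Re\lambda\le-\kappa$}\label{sec:left}

\subsection{Approximate eigenfunctions at infinity}
Near infinity $K$ acts like a weighted shift. The following argument adapts Ridge's analysis of such shifts \cite{Rid}.

\begin{lem}\label{lem:dich}
Let $\lambda\notin\sigma(\G)$ with $b:=-2\Re\lambda\ge\beta$. Then there are $b'<b$ and $y_2\ge y_1$ such that
\begin{equation}\label{eq:lower}
w(y+r)\ge ce^{-b'r}w(y),\qquad y\ge y_2,\ r\ge0 .
\end{equation}
In particular $\beta\le b'<b$. So if $\beta<\infty$, the line $\Re\lambda=-\beta/2$ lies in $\sigma(\G)$.
\end{lem}

\begin{proof}
As $\beta<\infty$, the process $Z$ has positive jumps and $w>0$ near infinity. Let $\mathfrak s(dy)=e^{by}w(y)dy$. For $y'\ge y+4$ put $f(x)=x^{-\lambda}\one_{\{y\le\log x\le y'\}}$, so that $\|f\|^2=\mathfrak s[y,y']$. Let $f_e$ be the restriction of $|f|$ to the set where $\log x$ is within $2$ of $y$ or of $y'$. For $t,\eta\le1$, on the event $\Omega_{t,\eta}$,
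\[
|f(Y_t)-e^{\lambda t}f(Y_0)|\le C\eta|f(Y_0)|+f_e(Y_t)+f_e(Y_0).
\]
We control the complementary event by \eqref{eq:Schur} and \eqref{eq:far}. As $y\to\infty$, uniformly in $y'$, this gives
\[
\sup_{t\le1}\|K_tf-e^{\lambda t}f\|\le o(1)\|f\|+2\|f_e\| .
\]
The left side is at least $c\|f\|$, because
\[
f=\int_0^1(f-e^{-\lambda t}K_tf)\,dt+R(\lambda)(f-e^{-\lambda}K_1f).
\]
So there are $y_*$ and $C_0>1$ such that
\begin{equation}\label{eq:edges}
\mathfrak s[y,y']\le C_0\big(\mathfrak s[y,y+2]+\mathfrak s[y'-2,y']\big),\qquad y\ge y_*,\ y'\ge y+4 .
\end{equation}

Suppose that $\mathfrak s[y_*,\infty)<\infty$. Letting $y'\to\infty$, we get $\mathfrak s[y,\infty)\le C_0\mathfrak s[y,y+2]$, and so $\mathfrak s[y+2,\infty)\le(1-1/C_0)\mathfrak s[y,\infty)$. Then, for some $\epsilon>0$,
\[
\overline\fw(y+r)\le e^{-b(y+r)}\mathfrak s[y+r,\infty)\le Ce^{-b(y+r)-\epsilon r}\mathfrak s[y,y+2]\le Ce^{-(b+\epsilon)r}\overline\fw(y).
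\]
This contradicts $b\ge\beta$.

Hence $\mathfrak s[y_*,\infty)=\infty$, and \eqref{eq:edges} gives $\mathfrak s[y_*,y']\le2C_0\mathfrak s[y'-2,y']$ for large $y'$. So $\mathfrak s[y_*,y']$ grows at least geometrically. For some $\epsilon>0$ and all large $y$, it follows that $\mathfrak s[y+r,y+r+2]\ge ce^{\epsilon r}\mathfrak s[y-2,y]$. By \eqref{eq:wdecay} with exponent $0$, this implies \eqref{eq:lower} with $b'=b-\epsilon$. Integrating \eqref{eq:lower} in $y$ gives $\beta\le b'$.
\end{proof}

\subsection{Co-eigenfunctions in the non-exceptional case}

\begin{prop}\label{prop:left}
If $Z$ is not exceptional, then $\{\Re\lambda<-\beta/2\}\subset\sigma(\G)$.
\end{prop}

\begin{proof}
Suppose that $\lambda=-\gamma\notin\sigma(\G)$ and $b=2\Re\gamma>\beta$, so that \eqref{eq:lower} holds. We construct a non-zero bounded functional $\ell$ on $L^2(\nu)$ with $\ell K_t=e^{\lambda t}\ell$. It annihilates the range of $\lambda-\G$, which is a contradiction.

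Fix an integer $k\ge\Re\gamma+1$. For bounded $g$, put
\[
\ell(g)=\int_1^\infty(s-1)^{k-\gamma-1}(\Lambda g)^{(k)}(s)\,ds .
\]
We have $\Lambda g(s)=\int g(e^y)w(y-\log s)dy$ and $\partial_s^kw(y-\log s)=s^{-k}\widetilde w(y-\log s)$, where $\widetilde w$ is a linear combination of $w',\dots,w^{(k)}$. By Lemma \ref{lem:smooth} the integral converges, and
\[
\ell(g)=\int g(e^y)u(y)\,dy,\qquad u(y)=\int_0^\infty(1-e^{-r})^{k-\gamma-1}e^{-\gamma r}\widetilde w(y-r)\,dr .
\]
The function $u$ is integrable, belongs to $L^2(e^{-y}dy)$, and vanishes below $\log x_*$. It is not zero, since its Fourier transform is that of $\widetilde w$ times a non-vanishing beta function. By \eqref{eq:inter} and a change of variable, $\ell(K_tg)=e^{\lambda t}\ell(g)$. It remains to show that $\int|u|^2/w<\infty$.

\emph{Near infinity.} Put $\widetilde\varrho(y)=\int_y^{y+1}\varrho$. All derivatives of $\varrho$ are bounded, so the Gagliardo--Nirenberg inequality on unit intervals gives $|\varrho^{(j)}|\le C_j\widetilde\varrho^{\,3/4}$. By the Cauchy--Schwarz inequality,
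\[
|\widetilde w(y)|^2\le C\,\E\big[\widetilde\varrho(y-O)^{1/2}\big]\,\E\big[\widetilde\varrho(y-O)\big]=h(y)\int_y^{y+1}w ,
\]
where $h$ is integrable by Lemma \ref{lem:smooth}. For $y\ge y_2$ and $r\ge0$ we have $\int_{y-r}^{y-r+1}w\le Ce^{b'r}w(y)$. If $y-r\ge y_2$, this follows from \eqref{eq:wdecay} and \eqref{eq:lower}. Otherwise it follows from $1\le Ce^{b'(y-y_2)}w(y)$. Minkowski's inequality now yields
\[
\Big(\int_{y_2}^\infty\frac{|u|^2}w\Big)^{1/2}\le C\int_0^\infty e^{-(b-b')r/2}\,dr<\infty .
\]
By Lemma \ref{lem:pos}, $\ell$ is therefore bounded on $L^2([x_*+\delta,\infty),\nu)$ for each $\delta>0$. Call its norm there $C_\delta$.

\emph{Near $x_*$.} Let $B=(x_*,x_*+\delta)$ and $\epsilon=\sup_xK_1(x,B)$. Then $\epsilon\to0$ as $\delta\to0$. If $x_*=0$, this is Lemma \ref{lem:unif}(ii). If $x_*>0$, then $Z$ is a subordinator with positive drift and $|\Pi|=\infty$. So (AC) holds and $P=P^1$, and the claim follows from Lemmas \ref{lem:TV} and \ref{lem:unif}(iv).

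For $\eta>0$, let $M_\eta$ be the norm of $\ell$ on $L^2((x_*,\infty),(\nu+\eta)dx)$. It is finite because $u\in L^2(e^{-y}dy)$. Since $\nu$ is invariant and $K_1$ has norm at most $e$ on $L^1$, the operator $K_1\one_B$ has norm at most $\sqrt{e\epsilon}$ on this space. The identity $\ell(g)=\ell(\one_{B^c}g)+e^\gamma\ell(K_1\one_Bg)$ gives
\[
M_\eta\le C_\delta+e^{\Re\gamma}\sqrt{e\epsilon}\,M_\eta .
\]
For $\delta$ small, $M_\eta\le2C_\delta$ for all $\eta$. Letting $\eta\downarrow0$ gives $\int|u|^2/w<\infty$.
\end{proof}

\subsection{The exceptional case}

\begin{prop}\label{prop:exc}
Let $Z$ be exceptional. Then $\lambda\in\sigma(\G)$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\Re\lambda<-\kappa_0$ and $Z$ has negative jumps;
\item $-\beta/2<\Re\lambda<-\kappa_0$;
\item $-\kappa_0<\Re\lambda<-\beta/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\lambda\notin\sigma(\G)$. Let $\G^0$ be the generator of the semigroup $K^0$ on $L^2(\nu)$. The operator
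\[
(1-\G)^{-1}-(1-\G^0)^{-1}=\int_0^\infty e^{-t}K_t^1\,dt
\]
is compact: by Lemma \ref{lem:norms}(ii) and dominated convergence, it maps weakly null sequences to null sequences. Since $\lambda-\G=(1+(\lambda-1)(1-\G)^{-1})(1-\G)$, and likewise for $\G^0$, the operator $\lambda-\G^0$ is Fredholm of index zero.

We compute its kernel and cokernel. Put $f_\lambda(x)=x^N|x-\dd|^{-\lambda-N}$. By \eqref{eq:p}, for any $h$,
\[
K_t^0(f_\lambda h)(x)=e^{\lambda t}f_\lambda(x)h(x_t).
\]
So the kernel consists of the combinations of $f_\lambda\one_{(0,\dd)}$ and $f_\lambda\one_{(\dd,\infty)}$ that lie in $L^2(\nu)$. Next, a bounded functional on $L^2(\nu)$ has the form $g\mapsto\int gv\,dx$ with $\int|v|^2/\nu<\infty$. It annihilates the range if and only if the measure $vf_\lambda\,dx$ is invariant under the flow $x\mapsto x_t$. The flow sends $(0,\dd)$ into $(\dd-\dd e^{-t},\dd)$, so $v$ must vanish on $(0,\dd)$. Thus the condition is that $v$ be a multiple of
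\[
v_\lambda(x)=\frac{\one_{(\dd,\infty)}(x)}{(x-\dd)f_\lambda(x)} .
\]

In cases (i) and (ii), $2(\Re\lambda+N)<\fa$. By Lemma \ref{lem:exc}(ii), $|f_\lambda|^2\nu$ is integrable near $\dd$. Since $f_\lambda v_\lambda$ is not, the Cauchy--Schwarz inequality gives $\int|v_\lambda|^2/\nu=\infty$, and the cokernel is trivial. But the kernel contains a non-zero element, namely $f_\lambda\one_{(0,\dd)}$ in case (i) and $f_\lambda$ in case (ii). This is a contradiction.

In case (iii), $2(\Re\lambda+N)>\fa$. By Lemma \ref{lem:exc}(i), the kernel is trivial and $|v_\lambda|^2/\nu$ is integrable near $\dd$. It is integrable near infinity by \eqref{eq:lower}. In between, $\nu$ is continuous, and it is positive by \eqref{eq:Phi}. So the cokernel is not trivial, again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spec}(2) and (3)}
The spectrum is closed. So Propositions \ref{prop:left} and \ref{prop:exc}(i), (iii) show that it contains $\{\Re\lambda\le-\kappa\}$, unless $Z$ is an exceptional subordinator. In that case it contains the line $\Re\lambda=-\kappa$, by Lemma \ref{lem:dich} if $\beta/2\le\kappa_0$, and by Proposition \ref{prop:exc}(ii) otherwise. With part (1), this proves the statements about $\G$.

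The inclusion $\overline{e^{t\sigma(\G)}}\subset\sigma(K_t)$ holds for every strongly continuous semigroup. For the converse we use the theorem of Gearhart and Pr\"uss \cite{Pru}. It says that, on a Hilbert space, $e^{\lambda t}\notin\sigma(K_t)$ as soon as the resolvent exists and is uniformly bounded on $\lambda+\frac{2\pi\mathrm i}t\mathbb Z$. Let $\Re\lambda>-\kappa$ and $e^{\lambda t}\notin\overline{e^{t\cR}}$. If $\Re\lambda>0$ there is nothing to prove. Otherwise $\lambda+\frac{2\pi\mathrm i}t\mathbb Z$ is contained in $\Delta_\delta$ for some $a$ and $\delta$, and Proposition \ref{prop:res} applies. \qed

\subsection{Proof of Theorem \ref{thm:rate}}
By \cite{Pru}, a semigroup on a Hilbert space is $O(e^{-at})$ if its resolvent exists and is bounded on $\Re\lambda\ge-a$. In (2), this applies to the restriction of $K$ to the kernel of the finite sum $\sum\mathsf P_\lambda$, by Proposition \ref{prop:res} used with a slightly larger $a$. This proves (2).

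By Theorem \ref{thm:spec}, $-\mathfrak g$ is the supremum of the real parts of the non-zero points of $\sigma(\G)$. Hence $\|K_t-\nu\|\ge e^{-\mathfrak gt}$. If $\mathfrak g=0$ this gives (1), since $\|K_t-\nu\|\le1$. If $0<a<\mathfrak g$, the sum in (2) reduces to $\mathsf P_0$, which has rank $\fm(0)=1$ and thus equals $\nu$. This proves (1).

Under (AC), Proposition \ref{prop:split} shows that the essential growth bound of $K$ is at most $-\kappa$. For $\kappa<\infty$ it equals $-\kappa$, because $\sigma(K_t)$ contains the circle of radius $e^{-\kappa t}$. The finiteness statement is a general property of the essential growth bound \cite[Corollary IV.2.11]{EN}. \qed

\subsection{Proof of Corollary \ref{cor:neg}}
Here $\phi_+(z)=z$. So $\cZ=\{0\}$, $\fm=1$ on $\cR$, (AC) holds, and $\beta=\infty$. Thus $\kappa=\infty$ in case (1) and $\kappa=N/2$ in case (2). Everything except the compactness in (1) follows from Theorems \ref{thm:spec} and \ref{thm:rate}. In case (1), $K_t=K_t^1$, so $K_t\one_{(0,L]}$ is compact by Lemma \ref{lem:norms}(ii). By the last assertion of Lemma \ref{lem:tail}, Lemma \ref{lem:norms}(i) applies with $\eta=t/2$ and any $M>0$. Hence $\|K_t\one_{(L,\infty)}\|\to0$, and $K_t$ is compact. \qed

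\section{Examples}\label{sec:ex}

\subsection{Bounded positive jumps}
Suppose that $Z$ is not exceptional, and that it has positive jumps and these are bounded. Then $\kappa=\infty$ and $\sigma(\G)=\cR$. There are always infinitely many non-real eigenvalues. Indeed, $\phi_+$ is entire of exponential type, and $0$ is its only real zero. If it had finitely many zeros, it would be a polynomial times $e^{cz}$ with $c$ real. The bounds $\phi_+(1)\le\phi_+(z)\le z$ for $z\ge1$ would force $c=0$, whereas $\phi_+$ grows exponentially on the negative half-line.

For the Poisson process, $\Psi(z)=e^z-1$, we get $\sigma(\G)=\{2\pi\mathrm ik-n;\ k\in\mathbb Z,\ n=0,1,\dots\}$. For $\Psi(z)=e^z+e^{\sqrt2z}-2$, the only point of $\sigma(\G)$ on the imaginary axis is the simple eigenvalue $0$. However, $\liminf_{\xi\to\infty}|\Psi(\mathrm i\xi)|=0$, so by Lemma \ref{lem:zeros} there are other eigenvalues arbitrarily close to that axis. Hence $\|K_t-\nu\|=1$ for all $t$.

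\subsection{Stable processes conditioned to stay positive}
Consider an $\alpha$-stable process with jumps of both signs and positivity parameter $\rho$, conditioned to stay positive. Let $X$ be its $\alpha$-th power. By \cite{CC,KP}, $\overline\Pi(u)\sim ce^{-\rho u}$ as $u\to\infty$, and $\phi_+(z)$ is a multiple of $\Gamma(\alpha\rho+\alpha z)/\Gamma(\alpha z)$. So $\kappa=\rho/2$ and $\cZ=\{0\}$, and
\[
\sigma(\G)=\{0\}\cup\{\Re\lambda\le-\rho/2\},\qquad\mathfrak g=\rho/2 .
\]

\subsection{The self-similar fragmentation equation}
Suppose that a particle of size $x$ produces fragments of size $ux$ at rate $x^\alpha p(u)du$, where $\alpha>0$ and $p$ is bounded above and below on $(0,1)$. The size of a fragment tagged according to mass, raised to the power $-\alpha$, is a process $X$ with
\[
\Psi(z)=\int_0^1(u^{-\alpha z}-1)\,u\,p(u)\,du .
\]
Here $\overline\Pi(v)$ is comparable to $e^{-2v/\alpha}$, so $\kappa=1/\alpha$. The rescaled equation, in the quadratic relative entropy space of \cite{CCM}, is unitarily equivalent to the adjoint of $(K_{\alpha t})_{t\ge0}$. Its exact rate of convergence is therefore
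\[
\alpha\mathfrak g=\min\Big(\alpha,\ 1,\ \inf\Big\{\Re s;\ s\ne0,\ 0\le\Re s<1,\ \int_0^1(u^{-s}-1)\,u\,p(u)\,du=0\Big\}\Big).
\]
By the Riemann--Lebesgue lemma there are finitely many such $s$, and none is imaginary. So the rate is positive for every $\alpha>0$. A positive rate in this space was obtained in \cite{CCM} for $\alpha\le2$.

\subsection{An exceptional subordinator}\label{ex:group}
Let $Z$ have drift $\dd>0$ and exponential jumps of parameter $\theta$, so that $\Psi(z)=\dd z(\theta+N-z)/(\theta-z)$. By \eqref{eq:Mellin}, $\dd/V$ has the beta law with parameters $(\theta,N)$. Thus $\nu(x)=c(x-\dd)^{N-1}x^{-N-\theta}$ on $(\dd,\infty)$. In the proof of Lemma \ref{lem:norms}(iii) we then have $c_t(x)=e^{-Nt}(x/x_t)^{N-\theta}$, which is bounded below for fixed $t$. So $K^0$ extends to a group.

The jump operator $f\mapsto x^{-1}\int f(xe^u)\Pi(du)$ is bounded on $L^\infty(\nu)$. It is bounded on $L^1(\nu)$ as well, because \eqref{eq:Phi} gives $x^{-1}J\nu\le\theta\nu$. Hence $\G$ is a bounded perturbation of $\G^0$ and generates a group on $L^2(\nu)$. Its spectrum lies in a vertical strip, so the exception in Theorem \ref{thm:spec} cannot be removed.

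\end{document}
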